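\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}

\begin{document}

\title{Sharp integral tests for the uniqueness of solutions to quadratic BSDEs with convex generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delbaen, Hu and Richou \cite{DHR11} proved that a quadratic BSDE with a convex generator has at most one solution whose negative part has an exponential moment of supercritical order and whose positive part has some exponential moment. We weaken both requirements and find the exact threshold, which is the divergence of an explicit integral. Counterexamples show that uniqueness fails whenever this integral converges. In particular it fails at the critical order, which answers a question of \cite{DHR15} in the negative.
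\end{abstract}

\section{Introduction}

We study the scalar backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi-\int_t^T g(s,Y_s,Z_s)ds+\int_t^T Z_sdW_s,\quad 0\leqslant t\leqslant T,
\end{equation}
where $\xi$ is unbounded, $g$ is convex in $z$, and
$$g(t,y,z)\leqslant \alpha_t+\beta y^-+Ky^++\frac{\gamma}{2}|z|^2 .$$
Such an equation may have many solutions, and we ask how much integrability is needed to single out one of them. Bounded terminal conditions are treated in \cite{Ko}. For unbounded ones, Briand and Hu proved existence in \cite{BH06}, and uniqueness among solutions with all exponential moments in \cite{BH08}. Put $A_t:=Y_t^-+\int_0^t\alpha_sds$. The main theorem of Delbaen, Hu and Richou \cite{DHR11} gives uniqueness among solutions such that
\begin{equation}\label{old}
\E\left[e^{p\sup_tA_t}+e^{\eps\sup_tY_t^+}\right]<+\infty\quad\text{for some }p>\gamma\text{ and }\eps>0.
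\end{equation}
In \cite{DHR15} the same authors reached the critical order $p=\gamma$ for strongly convex $g=g(z)$, and asked whether strong convexity can be removed. Later work allows general growth in $y$ \cite{WLGF} or certain non-convex perturbations \cite{FHT20,WZF}; see \cite{FHT23} for a survey. To our knowledge, every general uniqueness result so far needs either an order $p>\gamma$ or strong convexity.

Our main result determines the threshold. Call \emph{weight} a continuous, concave, nondecreasing function $\R^+\to\R^+$ vanishing at $0$. For weights $\rho$ and $\psi$, consider the conditions
\begin{equation}\label{crho}
\sup_\tau\E\left[e^{\gamma A_\tau+\rho(A_\tau)}\right]<+\infty,
\end{equation}
\begin{equation}\label{cpsi}
\sup_\tau\E\left[e^{\psi(Y^+_\tau)}\right]<+\infty,
\end{equation}
where $\tau$ ranges over the stopping times bounded by $T$. We prove that \emph{uniqueness holds in this class, for all generators of a given type, if and only if the corresponding integral below diverges.}
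\begin{center}
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{l|l|l}
 & $\beta>0$ & $\beta=0$\\ \hline
$g$ convex & (a) $\displaystyle\int_1^\infty\frac{\rho(x)\rho(\psi(x))}{x^3}dx$ & (b) $\displaystyle\int_1^\infty\frac{\rho(\psi(x))}{x^2}dx$\\ \hline
$g$ convex and coercive & (c) $\displaystyle\int_1^\infty\frac{\rho(x)}{x^2}dx$ & (d) $\displaystyle\int_1^\infty\frac{\rho(x)}{x^{3/2}}dx$
\end{tabular}
\end{center}
Coercive means that $g$ also has a quadratic lower bound in $z$, and in that case no condition on $Y^+$ is needed. Condition (\ref{old}) corresponds to linear weights. If $\rho(x)\sim x/(\log x)^a$ and $\psi(x)\sim x/(\log x)^b$ with $a,b\geqslant0$, uniqueness holds exactly when $2a+b\leqslant1$ in case (a), $a+b\leqslant1$ in case (b), and $a\leqslant 1$ in case (c). In case (d), $\rho(x)\sim\sqrt x/\log x$ is enough.

The choice $\rho=0$ answers the question of \cite{DHR15}: uniqueness fails at the critical order, even for $g(z)=\frac\gamma2z_1^2$ in dimension two, and for a coercive convex $g(z)$ in dimension one. Several solutions were known to exist for purely quadratic generators (see \cite{AIP}, and \cite{FMW} for related examples), but for $g=\frac\gamma2|z|^2$ at most one of them has $e^{-\gamma Y}$ in the class (D). We also show that convexity cannot be replaced by a bound on the second derivatives of $g$, even among solutions with all exponential moments.

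As in \cite{DHR11}, we change the drift by a subgradient of $g$ along one solution. Their verification argument needs the new measure to have finite entropy, which our conditions are not designed to provide, and we do not extend their control representation of $Y$. Instead, we show that two distinct solutions produce a nonnegative local martingale that starts from a positive value and ends at zero. Such a process must have a heavy tail (compare \cite{AGY}), and a Lyapunov function shows that the moment conditions leave no room for it. The use of an exponential of the difference of two solutions in case (d) comes from \cite{DHR15}.

Section~2 recalls the existence theorem and transfers moments from the data to the solution. Section~3 proves uniqueness, and Section~4 contains the counterexamples.

We end with some notation. The horizon $T>0$ is fixed, $W$ is a $d$-dimensional Brownian motion, and $(\F_t)$ is its augmented filtration. The function $g$ is predictable in $(t,\omega)$ and Borel in $(y,z)$. A solution is a predictable pair $(Y,Z)$ with values in $\R\times\R^{1\times d}$ such that, almost surely, $Y$ is continuous, $\int_0^T(|Z_t|^2+|g(t,Y_t,Z_t)|)dt<+\infty$ and (\ref{bsde}) holds. We write $X_t^*:=\sup_{s\leqslant t}|X_s|$ and $X^*:=X_T^*$. Positive constants $c$ and $C$ may change from line to line. A weight $\rho$ is subadditive, $\rho(x)/x$ is nonincreasing, and $\rho(\lambda x)\leqslant\lambda\rho(x)$ for $\lambda\geqslant1$. Hence multiplying a weight or its argument by a positive constant affects none of the four tests. An unbounded weight is a bijection of $\R^+$ with a convex inverse.

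\section{An existence result}

This section is used only for Corollary \ref{wellposed}.

\paragraph{Assumption (A.1).}
There are constants $\beta,K\geqslant0$, $\gamma>0$ and nonnegative progressively measurable processes $\alpha,\underline\alpha$ such that, almost surely, $g$ is continuous in $(y,z)$ and, for all $(t,y,z)$,
\begin{enumerate}
\item $y(g(t,0,z)-g(t,y,z))\leqslant\beta y^2$;
\item $-\underline\alpha_t-K(|y|+|z|)\leqslant g(t,y,z)\leqslant\alpha_t+K|y|+\frac\gamma2|z|^2$.
\end{enumerate}
Set $\zeta:=e^{\beta T}\xi^-+\int_0^Te^{\beta s}\alpha_sds$ and $\zeta':=\xi^++\int_0^T\underline\alpha_sds$. The next statement is Theorem~2.1 of \cite{DHR11}, whose lower bound we have raised to the power $e^{\beta t}$ using Jensen's inequality.

\begin{thm}[\cite{DHR11}]\label{exist}
Assume (A.1), $\E[e^{\gamma\zeta}]<+\infty$ and $\zeta'\in L^p$ with $p>1$. Then (\ref{bsde}) has a solution such that, for some constant $C$ and all $t$,
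\begin{equation}\label{bounds}
\exp\Big(\gamma e^{\beta t}Y_t^-+\gamma\int_0^te^{\beta s}\alpha_sds\Big)\leqslant\E[e^{\gamma\zeta}|\F_t],\qquad (Y_t^+)^p\leqslant C\,\E[(\zeta')^p|\F_t].
\end{equation}
\end{thm}

\begin{cor}\label{moments}
Let $Y$ satisfy (\ref{bounds}), and let $\rho,\psi$ be weights.
\begin{itemize}
\item If $\E[e^{\gamma\zeta+\rho(\zeta)}]<+\infty$, then (\ref{crho}) holds.
\item If $\E[e^{\psi(\zeta')}]<+\infty$ and $\zeta'\in L^{p'}$ with $p'>p$, then (\ref{cpsi}) holds with $c\psi$ in place of $\psi$, for some $c>0$.
\end{itemize}
\end{cor}

\paragraph{Proof.}
Put $a:=A_\tau-\gamma^{-1}\log2$. By (\ref{bounds}), $\E[e^{\gamma\zeta}\one_{\zeta>a}|\F_\tau]\geqslant\frac12e^{\gamma A_\tau}$. Therefore
$$\E[e^{\gamma\zeta+\rho(\zeta)}|\F_\tau]\geqslant\tfrac12e^{\gamma A_\tau+\rho(a^+)}\geqslant c\,e^{\gamma A_\tau+\rho(A_\tau)},$$
which proves the first point. For the second, put $y:=C^{-1/p}Y_\tau^+$ and $\eps:=1-p/p'$. We have $\E[(\zeta')^p\one_{\zeta'>y/2}|\F_\tau]\geqslant y^p/2$, so
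$$\E[(\zeta')^pe^{\eps\psi(\zeta')}|\F_\tau]\geqslant\tfrac12y^pe^{\eps\psi(y/2)}.$$
The left side is integrable by H\"older's inequality, and $\psi(y/2)\geqslant c\psi(Y_\tau^+)$. \cqfd

\section{A uniqueness result}

We no longer assume (A.1). The following assumption is weaker than the one used for uniqueness in \cite{DHR11}, where $g$ is Lipschitz in $y$.

\paragraph{Assumption (A.2).}
There are constants $\beta,K\geqslant0$, $\gamma>0$ and a nonnegative progressively measurable process $\alpha$ such that, almost surely, $\int_0^T\alpha_tdt<+\infty$ and, for all $(t,y,z)$,
\begin{enumerate}
\item $g(t,y',z)-g(t,y,z)\geqslant-K(y'-y)$ whenever $y'\geqslant y$;
\item $g(t,y,z)\leqslant\alpha_t+\beta y^-+Ky^++\frac\gamma2|z|^2$;
\item $g(t,y,\cdot)$ is convex.
\end{enumerate}

\paragraph{Assumption (A.3).}
There is $\delta>0$ such that, almost surely, $g(t,y,z)\geqslant\delta|z|^2-K(1+\alpha_t+|y|)$ for all $(t,y,z)$.

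\begin{thm}\label{main}
Let (A.2) hold, and let $(Y,Z)$ be a solution of (\ref{bsde}) satisfying (\ref{crho}). Let $(Y',Z')$ solve the same equation with data $\xi'\leqslant\xi$ and $g'\geqslant g$. Then $Y'\leqslant Y$ in each of the following cases:
\begin{itemize}
\item[(a)] $\beta>0$, $Y$ and $Y'$ satisfy (\ref{cpsi}), and $\int_1^\infty\rho(x)\rho(\psi(x))x^{-3}dx=+\infty$;
\item[(b)] $\beta=0$, $Y$ and $Y'$ satisfy (\ref{cpsi}), and $\int_1^\infty\rho(\psi(x))x^{-2}dx=+\infty$;
\item[(c)] $\beta>0$, (A.3) holds, and $\int_1^\infty\rho(x)x^{-2}dx=+\infty$;
\item[(d)] $\beta=0$, (A.3) holds, and $\int_1^\infty\rho(x)x^{-3/2}dx=+\infty$.
\end{itemize}
In particular, (\ref{bsde}) has at most one solution satisfying (\ref{crho}) and (\ref{cpsi}) in cases (a) and (b), and at most one satisfying (\ref{crho}) in cases (c) and (d).
\end{thm}

We begin with some preparations. In all cases $\rho$ is unbounded, and so is $\psi$ in (a) and (b). In (c) and (d) we put $\psi=0$. In (c) we may assume that $\rho(x)/x\to0$: otherwise, replace $\rho$ by its minimum with the weight $x/\log(e+x)$.

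Let $q_t\in\R^d$ be the subgradient of least norm of $g(t,Y_t,\cdot)$ at $Z_t$. By (A.2),
\begin{equation}\label{f}
f_t:=Z_tq_t-g(t,Y_t,Z_t)=\sup_z\big(zq_t-g(t,Y_t,z)\big)\geqslant\frac{|q_t|^2}{2\gamma}-\alpha_t-\beta Y_t^--KY_t^+.
\end{equation}
Since $Zq\leqslant\gamma|Z|^2+|q|^2/(4\gamma)$, this gives $\int_0^T|q_t|^2dt<+\infty$ almost surely. Define
$$M_t:=\exp\Big(\int_0^tq_s\cdot dW_s-\frac12\int_0^t|q_s|^2ds\Big),\qquad dW^q_t:=dW_t-q_tdt.$$
Every continuous semimartingale can be written $dX=dV+\theta\,dW^q$ with $V$ of finite variation, and we call $dV$ its \emph{$q$-drift}. The $q$-drift of $Y$ is $-f_tdt$.

Set $D_t:=e^{Kt}(Y_t'-Y_t)$. Then $dD=b\,dt+\sigma\,dW^q$ with $\sigma_t=e^{Kt}(Z_t-Z'_t)$. By (A.2), on $\{D_t\geqslant0\}$,
\begin{equation}\label{b}
b_t\geqslant e^{Kt}\big(g(t,Y_t,Z_t')-Z'_tq_t+f_t\big)\geqslant0.
\end{equation}
On the same set we thus have $g(t,Y_t,z)-zq_t+f_t\leqslant b_t$ both for $z=Z'_t$ and for $z=Z_t$. If (A.3) holds, we insert it together with (\ref{f}) and use Young's inequality. This gives a constant $C_0\geqslant1$ such that, on $\{D_t\geqslant0\}$,
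\begin{equation}\label{sigma}
|\sigma_t|^2dt\leqslant C_0(b_tdt+d\Gamma_t),\qquad\Gamma_t:=\int_0^t(1+|q_s|^2+\alpha_s+|Y_s|)ds.
\end{equation}

The next lemma turns the moment conditions into pathwise inequalities.

\begin{lem}\label{SJ}
There are a continuous nondecreasing adapted process $J\geqslant1$, a continuous semimartingale $S$ and a constant $c_0>0$ such that:
\begin{itemize}
\item[(i)] $M\leqslant e^J$, $S\geqslant2c_0\rho(J)$, and the $q$-drift of $S$ is at most $(\beta J+CS)dt$;
\item[(ii)] in cases (a) and (b), $S+D^+\leqslant C_1\psi^{-1}(J)$ for a constant $C_1$;
\item[(iii)] in cases (c) and (d), $J\geqslant C_0^2$, and $|\sigma|^2dt\leqslant C_0b\,dt+\frac16dJ$ on $\{D\geqslant0\}$.
\end{itemize}
\end{lem}

\paragraph{Proof.}
The process $X:=e^{\gamma A+\rho(A)}+e^{\psi(Y^+)}+e^{\psi((Y')^+)}$ is continuous, and $\sup_\tau\E[X_\tau]<+\infty$. So it is dominated by a c\`adl\`ag supermartingale, its Snell envelope \cite[Appendix D]{KS}. It is then also dominated by the local martingale in the Doob--Meyer decomposition of this envelope, which is continuous in our filtration. Adding $M$, we obtain a continuous local martingale $\Theta\geqslant X+M\geqslant3$.

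Put $I_t:=\log\Theta_t^*\geqslant1$ and
$$\bar\Theta_t:=\Theta_t+\sqrt{\Theta_t^*}+\Theta_t/\sqrt{\Theta_t^*},\qquad\ell_t:=\log\bar\Theta_t.$$
As $\Theta^*$ increases only when $\Theta=\Theta^*$, we have $d\bar\Theta=(1+(\Theta^*)^{-1/2})d\Theta$. Thus $\bar\Theta$ is a positive local martingale, of the type introduced in \cite{AY}. Writing $d\bar\Theta=\bar\Theta\theta\,dW$, we see that the $q$-drift of $\ell$ is $(\theta q-\frac12|\theta|^2)dt\leqslant\frac12|q|^2dt$. Moreover
$$\gamma A+\rho(A)\leqslant\ell,\qquad I/2\leqslant\ell\leqslant I+\log3,\qquad\gamma A\leqslant I.$$
Define
$$S_t^0:=1+\ell_t+\gamma Y_t-\gamma\int_0^t\alpha_sds=1+(\ell_t-\gamma A_t)+\gamma Y_t^+.$$
By (\ref{f}), its $q$-drift is at most $(\gamma\beta Y^-+\gamma KY^+)dt\leqslant(\beta I+KS^0)dt$. Since $\rho(A)\leqslant\ell-\gamma A$, we also have
$$\rho(I)\leqslant2\rho(\ell)\leqslant2\rho(\ell-\gamma A)+2\rho(\gamma A)\leqslant C(1+\ell-\gamma A)\leqslant CS^0.$$
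So the pair $(I,S^0)$ satisfies (i).

In cases (a) and (b) we take $(J,S):=(I,S^0)$. Then (ii) follows from the bounds $S\leqslant4J+\gamma Y^+$, $Y^-\leqslant J/\gamma$, $Y^+\vee(Y')^+\leqslant\psi^{-1}(J)$ and $J\leqslant\psi^{-1}(J)/\psi^{-1}(1)$.

In cases (c) and (d), let $R_t:=\exp(-\frac12\int_0^tq_s\cdot dW_s^q-\frac18\int_0^t|q_s|^2ds)$, whose $q$-drift is zero. We have
$$\int_0^t|q_s|^2ds=8\log R_t+4\log M_t\leqslant8R_t+4I_t,$$
and therefore $\Gamma_t\leqslant C(I_t+R_t+\int_0^tY_s^+ds)$. Take
$$J_t:=6C_0^2(I_t+\Gamma_t),\qquad S_t:=S_t^0+R_t+\int_0^tY_s^+ds.$$
Then (i) still holds, by the subadditivity of $\rho$ and because $\gamma Y^+\leqslant S^0$. Point (iii) follows from (\ref{sigma}). \cqfd

\paragraph{Proof of Theorem \ref{main}.}
Suppose that $\PP(D_{t_0}>0)>0$ for some $t_0$. Since $D_T\leqslant0$, we have $t_0<T$. Let
$$\tau_n:=\inf\{t:S_t\geqslant n\}\wedge T,\qquad\nu:=\inf\{t\geqslant t_0:D_t\leqslant0\}\leqslant T.$$
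Choose $m$ such that the event $H:=\{1/m\leqslant D_{t_0}\leqslant m,\ \tau_m>t_0\}\in\F_{t_0}$ has positive probability. From now on we work on $H$. By Lemma \ref{SJ}(i), the processes $S$, $J$ and $M$ are bounded on $[0,\tau_n]$. So, for $n\geqslant m$,
$$d\Q_n:=\frac{\one_HM_{\tau_n}}{\E[\one_HM_{t_0}]}\,d\PP$$
is a probability whose restriction to $\F_{t_0}$ does not depend on $n$. We denote its expectation by $\E_n$. By Girsanov's theorem, a process with nonpositive $q$-drift on $[t_0,\tau_n]$ is a local $\Q_n$-supermartingale there.

\medskip\noindent\emph{Step 1: a local martingale that ends at zero, in cases (a), (b), (c).}
In cases (a) and (b) put $\tilde D:=D$. In case (c) put $\tilde D:=J^{2/3}\phi(D/\sqrt J)$ with $\phi:=\tanh$. We claim that the $q$-drift of $\tilde D$ is nonnegative on $[t_0,\nu]$. In the first two cases this is (\ref{b}). In the third, recall that for $u\geqslant0$ we have $\phi''=-2\phi\phi'$, $u\phi'(u)\leqslant\phi(u)$ and $\phi,\phi'\in[0,1]$. With $u=D/\sqrt J$, It\^o's formula and Lemma \ref{SJ}(iii) show that the $q$-drift is
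\begin{multline*}
J^{1/6}\phi'b\,dt-J^{-1/3}\phi\phi'|\sigma|^2dt+J^{-1/3}\big(\tfrac23\phi-\tfrac12u\phi'\big)dJ\\
\geqslant J^{-1/3}\phi'\,(\sqrt J-C_0)\,b\,dt+\tfrac16J^{-1/3}\phi\,(1-\phi')\,dJ\geqslant0.
\end{multline*}

Let $N$ be the process obtained from $\tilde D$ on $[t_0,\nu]$ by removing its $q$-drift, with $N_{t_0}=\tilde D_{t_0}$, and stopped at its first zero. Since $N\leqslant\tilde D$ and $\tilde D_\nu=0$, this zero occurs no later than $\nu$. Extend $N$ by $0$ after it. Then $N\geqslant0$, $N_T=0$, and
\begin{equation}\label{N}
N+S\leqslant C_1\psi^{-1}(J)\ \text{ in (a) and (b)},\qquad N\leqslant J^{2/3}\ \text{ in (c)}.
\end{equation}
In particular $N$ is bounded on $[t_0,\tau_n]$, so that
\begin{equation}\label{mass}
\E_n[N_{\tau_n}]=\E_n[N_{t_0}]>0,\quad\text{and this value does not depend on }n.
\end{equation}

\noindent\emph{Step 2: the Lyapunov function.}
Let $w(j):=\rho(j)/j$ in cases (a) and (c), and $w:=1$ in case (b). Define $\Lambda$ on $[1,\infty)$ by $\Lambda(1)=0$ and
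$$\Lambda'(j):=\frac{c_0w(j)\rho'(j)}{C_1\psi^{-1}(j)}\ \text{ in (a) and (b)},\qquad\Lambda'(j):=-w'(j)\log\big(1+c_0\rho(j)j^{-2/3}\big)\ \text{ in (c)}.$$
The functions $\rho$, $w$ and $\Lambda$ are locally Lipschitz on $[1,\infty)$, with $w'\leqslant0\leqslant\Lambda'$. Put $\hat S:=S-c_0\rho(J)$, so that $\hat S\geqslant S/2\geqslant c_0\rho(J)$. For a constant $C_2$ to be chosen, define
$$F_t:=N_tG_t,\qquad G_t:=w(J_t)\log\Big(1+\frac{\hat S_t}{N_t}\Big)+C_2(T-t)+\Lambda(J_t),$$
with $F_t:=0$ when $N_t=0$. The function $(x,s)\mapsto x\log(1+s/x)$ is concave on $(0,\infty)^2$, and its derivative in $s$ is $x/(x+s)$. So, as long as $N>0$, the $q$-drift of $F$ is at most
$$N\left[\frac{w(J)(\beta J+CS)}{N+\hat S}-C_2\right]dt+N\left[\Lambda'(J)-\frac{c_0w(J)\rho'(J)}{N+\hat S}+w'(J)\log\Big(1+\frac{\hat S}{N}\Big)\right]dJ.$$
We have $w(J)S\leqslant2w(1)\hat S$ and, when $\beta>0$, $w(J)J=\rho(J)\leqslant\hat S/c_0$. So the first bracket is nonpositive for $C_2$ large. The second is nonpositive by (\ref{N}) and the definition of $\Lambda$. The process $F$ is continuous and nonnegative, and $F_{t_0}$ is bounded on $H$. Localizing and using Fatou's lemma, we get
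\begin{equation}\label{F}
\E_n[F_{\tau_n}]\leqslant\E_n[F_{t_0}]\leqslant C,\quad\text{uniformly in }n.
\end{equation}

\noindent\emph{Step 3: conclusion in cases (a), (b), (c).}
We first check that $\Lambda(\infty)=+\infty$. In (a) and (b), the hypothesis reads $\int_1^\infty w(x)\rho(\psi(x))x^{-2}dx=+\infty$. Let $x_0:=\psi^{-1}(1)$. For $x\geqslant x_0$ we have $\psi(x)\leqslant x/x_0$, hence $w(x)\leqslant Cw(j)$ for all $j\in[1,\psi(x)]$. By Fubini's theorem,
$$+\infty=\int_{x_0}^\infty w(x)\frac{\rho(\psi(x))-\rho(1)}{x^2}dx\leqslant C\int_{x_0}^\infty\int_1^{\psi(x)}w(j)\rho'(j)dj\,\frac{dx}{x^2}=C\int_1^\infty\frac{w(j)\rho'(j)}{\psi^{-1}(j)}dj.$$
In (c) we have $\log(1+c_0\rho(j)j^{-2/3})\geqslant\frac13\log j+\log(c_0w(j))$ and $w(\infty)=0$. Hence
$$\Lambda(\infty)\geqslant\frac13\int_1^\infty\frac{w(j)}{j}dj+\int_0^{w(1)}\log(c_0u)du=+\infty.$$

On $\{N_{\tau_n}>0\}$ we have $\tau_n<T$, and so $S_{\tau_n}=n$. By (\ref{N}), on this event and for large $n$, $G_{\tau_n}$ is at least
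$$\Lambda(\psi(n/C_1))\ \text{ in (a) and (b)},\qquad\inf_{j\geqslant1}\Big\{\Lambda(j)+w(j)\log\big(1+\tfrac n2j^{-2/3}\big)\Big\}\ \text{ in (c)}.$$
These deterministic bounds tend to infinity with $n$. Together with (\ref{mass}), this contradicts (\ref{F}).

\medskip\noindent\emph{Step 4: case (d).}
Since $\beta=0$, Lemma \ref{SJ}(i) shows that $e^{-Ct}S_t$ is a $\Q_n$-supermartingale on $[t_0,\tau_n]$. Thus $\E_n[S_{\tau_n}]\leqslant C$ and $\Q_n(\tau_n<T)\leqslant C/n$. The measure $d\Q:=\one_HM_Td\PP/\E[\one_HM_{t_0}]$ coincides with $\Q_n$ on the events $\{\tau_n=T\}$, which increase to $\Omega$. So $\Q$ is a probability, and
\begin{equation}\label{rhoJ}
\E^\Q[\rho(J_T)]\leqslant C\,\E^\Q[S_T]<+\infty.
\end{equation}
For $0<\lambda\leqslant1/C_0$, Lemma \ref{SJ}(iii) shows that $\exp(-\lambda D-\lambda^2J)$ has nonpositive $q$-drift on $[t_0,\nu]$. As $D_\nu=0$, we get $\E_n[e^{-\lambda^2J_T}\one_{\tau_n=T}]\leqslant e^{-\lambda/m}$, and in the limit
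\begin{equation}\label{laplace}
\E^\Q\big[e^{-\lambda^2J_T}\big]\leqslant e^{-\lambda/m}.
\end{equation}
Take $x=\lambda^{-2}$ and use $1-e^{-u}\leqslant1\wedge u$. Since $J_T\geqslant C_0^2$, we obtain $\E^\Q[x\wedge J_T]\geqslant c\,(x\wedge\sqrt x)$ for all $x>0$. In particular $\E^\Q[J_T]=+\infty$, so $\rho'(\infty)=0$ by (\ref{rhoJ}). Therefore $\rho(y)=\int(x\wedge y)\mu(dx)$, where $\mu$ is the measure $-\rho''$ on $(0,\infty)$. Finally,
$$\int_1^\infty\frac{\rho(y)}{y^{3/2}}dy\leqslant4\int(x\wedge\sqrt x)\,\mu(dx)\leqslant C\,\E^\Q[\rho(J_T)]<+\infty,$$
which contradicts the hypothesis.

We have proved $Y'\leqslant Y$ in all four cases. If two solutions of (\ref{bsde}) belong to the stated class, then $Y=Y'$ by symmetry, and $Z=Z'$ by taking the quadratic variation of $Y-Y'$. \cqfd

\begin{rem}\rm
Step 4 also recovers the uniqueness theorem of \cite{DHR15}, for any generator satisfying (A.2) with $\beta=0$ that is strongly convex in their sense. Strong convexity gives $|\sigma|^2\leqslant C_0(b+1)$ on $\{D\geqslant0\}$. If $e^{\gamma A}$ is in the class (D), then (\ref{crho}) holds for some unbounded weight, by the de la Vall\'ee Poussin argument. The pair $(I,S^0)$ then shows that $\Q$ is a probability. Inequality (\ref{laplace}) holds with $C_0T$ in place of $J_T$, which is absurd for small $\lambda$.
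\end{rem}

We can now state conditions on the data alone.

\begin{cor}\label{wellposed}
Let (A.1) and (A.2) hold with the same $\alpha,\beta,\gamma$. Assume $\E[e^{\gamma\zeta}]<+\infty$ and $\zeta'\in L^{p'}$, with $p'>p>1$. Then (\ref{bsde}) has exactly one solution satisfying (\ref{bounds}) in each of the following situations:
\begin{itemize}
\item $\beta>0$, and either (A.3) holds or $\E[e^{\psi(\zeta')}]<+\infty$ for a weight with $\int_1^\infty\psi(x)x^{-2}dx=+\infty$;
\item $\beta=0$ and $\E[e^{\gamma\zeta+\rho(\zeta)}+e^{\psi(\zeta')}]<+\infty$ for weights with $\int_1^\infty\rho(\psi(x))x^{-2}dx=+\infty$;
\item $\beta=0$, (A.3) holds, and $\E[e^{\gamma\zeta+\rho(\zeta)}]<+\infty$ for a weight with $\int_1^\infty\rho(x)x^{-3/2}dx=+\infty$.
\end{itemize}
\end{cor}

\paragraph{Proof.}
Existence is Theorem \ref{exist}. For $\beta=0$, uniqueness follows from Corollary \ref{moments} and Theorem \ref{main}. For $\beta>0$, fix $t_1\in(0,T)$. On the interval $[t_1,T]$, the bound (\ref{bounds}) gives (\ref{crho}) with the linear weight $\rho(x)=\gamma(e^{\beta t_1}-1)x$. The proof of Theorem \ref{main} does not use the triviality of $\F_0$, so the theorem applies on this interval, with (\ref{cpsi}) given by Corollary \ref{moments} when it is needed. It remains to let $t_1\to0$ and use continuity. \cqfd

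\section{Optimality of the tests}

The solutions built in this section satisfy a stronger condition than (\ref{crho}) and (\ref{cpsi}), with the suprema inside the expectation as in (\ref{old}).

\begin{thm}\label{sharp}
Fix $T,\gamma>0$, $\beta\geqslant0$, $d\geqslant1$ and weights $\rho,\psi$. Consider one of the cases (a)--(d), and suppose that its integral converges. Then there are a terminal condition and a deterministic $g\geqslant0$ for which (\ref{bsde}) has two distinct solutions with
\begin{equation}\label{strong}
\E\left[e^{\gamma A^*+\rho(A^*)}+e^{\psi((Y^+)^*)}\right]<+\infty.
\end{equation}
The function $g$ is Lipschitz in $y$ and satisfies (A.2) with $\alpha=0$. In cases (c) and (d) it satisfies (A.3), and both solutions are nonpositive. In case (d) it depends on $z$ only. In case (b), if $d\geqslant2$, one can take $g(z)=\frac\gamma2z_1^2$.
\end{thm}

Dividing $(Y,Z)$ by $\gamma$ replaces $g$ by $\gamma^{-1}g(t,\gamma y,\gamma z)$, so we may take $\gamma=1$. We work with $U:=-Y$, for which the equation is $dU=-g(t,-U,Z)dt+ZdW$, and $A=U^+$.

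Cases (a), (b) and (c) are built from three moves, each performed on a deterministic time interval. A \emph{trial} is an event of prescribed probability $r\in(0,1)$, determined by the increment of $W^1$ over the interval, and $\pi_t$ is its conditional probability given $\F_t$.
\begin{itemize}
\item A \emph{linear move} is $U=\pi u_++(1-\pi)u_-$. It solves the equation with $g=0$.
\item An \emph{exponential move} is $e^U=\pi e^{u_+}+(1-\pi)e^{u_-}$. It solves the equation with $g=\frac12|z|^2$.
\item A \emph{waiting move} is $Z=0$, $dU=-\beta U^+dt$. It solves the equation with $g=\beta y^-+\frac12|z|^2$.
\end{itemize}
The first two moves end at $u_+$ if the trial succeeds and at $u_-$ if it fails. Suppose that an exponential move starts from $u\in(u_-,u_+)$. Then $r\leqslant e^{u-u_+}$, and Doob's inequality $\PP(\sup\pi\geqslant x)\leqslant r/x$ gives $\E[\sup\pi]\leqslant r(1+\log(1/r))$. Hence
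\begin{equation}\label{doob}
\E[e^{\sup U}]\leqslant e^u(2+u_+-u).
\end{equation}

We shall arrange infinitely many moves one after the other, with total waiting time less than $T$, and share the remaining time among the trials. This defines a deterministic $g(t,y,z)$. After the first failed trial we set $Z=0$. From then on $U$ changes only on the waiting intervals, where $|U|$ does not increase. A failure will occur almost surely, so this procedure defines a solution on $[0,T]$ with $\xi:=-U_T$.

\paragraph{Proof of Theorem \ref{sharp} in cases (a) and (b).}
Add $\sqrt x$ to both weights. This increases $\rho(\psi(x))$ by at most $C\sqrt x$ for $x\geqslant1$, so the integral still converges. Put
$$w_k:=2^{-k}\rho(2^k),\qquad\eta_k:=2^{-k}\rho(\psi(2^{k+5}))\leqslant Cw_k.$$
The sequence $(w_k)$ is nonincreasing. The hypothesis is $\sum w_k\eta_k<+\infty$ in case (a), and $\sum\eta_k<+\infty$ in case (b). If $\sum\eta_k<+\infty$, choose $k_0\geqslant2$ with $\sum_{k\geqslant k_0}\eta_k<1$. Otherwise $\beta>0$ and $w_k\to0$, and we choose $k_0\geqslant 2$ such that
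$$\eta_k\leqslant1\text{ and }w_k\leqslant\tfrac1{20}\ \text{ for }k\geqslant k_0,\qquad6\sum_{k\geqslant k_0}w_k\eta_k<\beta T.$$
With all sums starting at $j=k_0$, and $\{\cdot\}$ denoting the fractional part, define
$$\Sigma_k:=\sum_{j<k}\eta_j,\qquad\kappa_k:=\lfloor\Sigma_{k+1}\rfloor-\lfloor\Sigma_k\rfloor\in\{0,1\},\qquad R_k:=\sum_{j\leqslant k}\kappa_j2^j,$$
$$L_k:=\psi(2^{k+5})+\sum_{j\leqslant k}\kappa_j\rho^{-1}(2^j),\qquad s_k:=2^k(5-\{\Sigma_k\})+2R_{k-1},\qquad a_k:=2(2^k\eta_k+R_k).$$
Note that $\kappa\equiv0$ when $\sum\eta_k<+\infty$. Using $\{\Sigma_{k+1}\}=\{\Sigma_k\}+\eta_k-\kappa_k$ and the subadditivity of $\rho$, we find
\begin{equation}\label{ladder}
\frac{s_{k+1}+a_k}{2}=s_k+3\kappa_k2^k,\qquad2\rho(L_k)\leqslant a_k\leqslant s_k\leqslant7\cdot2^k,\qquad L_k-L_{k-1}\geqslant\log2.
\end{equation}

We build two solutions $U>U'$ in stages $k\geqslant k_0$, using the same trials for both. Stage $k$ starts from $u:=L_{k-1}-s_k$ for $U$ and from $u':=u-\Delta_k$ for $U'$, where $\Delta_{k_0}:=1$. It consists of the following moves.
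\begin{enumerate}
\item An exponential move with success probability
$$r_k:=\big(e^u-\tfrac12e^{u'}\big)e^{s_k-L_k}\leqslant e^{L_{k-1}-L_k}\leqslant\tfrac12.$$
The failure value $u_-$ is the same for both solutions and is given by $(1-r_k)e^{u_-}=\frac12e^{u'}$. Thus $u'-\log2\leqslant u_-\leqslant u'$. On success $U$ reaches $L_k-s_k$, and the gap $U-U'$ becomes $\log(2e^{\Delta_k}-1)\in(0,\Delta_k+1]$.
\item If $\kappa_k=1$, a waiting move that lowers $U$ by $3\cdot2^k$. Here $L_k\geqslant\rho^{-1}(2^k)\geqslant2^k/w_k$, so $U$ stays above $2^k/(2w_k)$ and the move lasts at most $6w_k/\beta$. The gap stays positive and does not increase.
\item A linear move with success probability $1/2$ and common failure value $L_k-a_k$. By (\ref{ladder}), on success $U$ reaches $L_k-s_{k+1}$. The gap is doubled, and we call it $\Delta_{k+1}$.
\end{enumerate}
Since $\sum_{j\leqslant k}\kappa_j\leqslant\sum_{j\leqslant k}\eta_j$, summation by parts gives $\sum\kappa_kw_k\leqslant\sum\eta_kw_k$. So the total waiting time is less than $T$. The two solutions differ at time $0$ and coincide after the first failure. Hence they have the same terminal value.

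It remains to check (\ref{strong}), and only the values taken up to the first failure matter. Stage $k$ is reached with probability at most $C2^{-k}e^{-L_{k-1}}$. We have $\Delta_{k+1}\leqslant2\Delta_k+2$, so $\Delta_k\leqslant2^k$. During stage $k$ it follows that
$$U\geqslant U'\geqslant-s_{k+1}-2^{k+1}\geqslant-2^{k+4}.$$
As $L_{k-1}\geqslant\psi(2^{k+4})$, we get $\E[e^{\psi((U'^-)^*)}]\leqslant C\sum2^{-k}<+\infty$, and the same bound holds for $U$.

During stage $k$ we also have $U'\leqslant U\leqslant L_k-a_k$. Given that this stage is reached, (\ref{doob}) and the bound on $r_k$ show that the supremum of $e^U$ over it has expectation at most $(3+L_k)e^{L_{k-1}-a_k}$. Since $\rho(U^+)\leqslant\rho(L_k)\leqslant a_k/2$ and $\rho(x)\geqslant\sqrt x$,
$$\E\big[e^{(U^+)^*+\rho((U^+)^*)}\big]\leqslant1+C\sum_k2^{-k}(3+L_k)e^{-\rho(L_k)}<+\infty,$$
and the same bound holds for $U'$.

In case (b) there is no waiting move. If $d\geqslant2$, we may use $W^2$ for the trials of the linear moves, and both processes then solve the equation with $g(z)=\frac12z_1^2$. \cqfd

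\paragraph{Proof of Theorem \ref{sharp} in case (c).}
Add $\sqrt x$ to $\rho$ and define $w_k$ as above, so that $\sum w_k<+\infty$. Choose $k_0$ with $w_{k_0}\leqslant1/8$ and $8\sum_{k\geqslant k_0}w_k<\beta T$. Put $u_k:=2^{k-1}-2\rho(2^k)\in[2^{k-2},2^{k-1}]$. Stage $k\geqslant k_0$ starts from $u_k$. It consists of an exponential move with outcomes $2^k$ and $0$, followed by a waiting move from $2^k$ to $u_{k+1}$. The latter lasts at most $8w_k/\beta$. There is no linear move, so (A.3) holds.

The trial of stage $k$ succeeds with probability at most $e^{-2^{k-1}}$. Hence stage $k$ is reached with probability at most $Ce^{-2^{k-1}}$, and (\ref{doob}) gives
$$\E\big[e^{U^*+\rho(U^*)}\big]\leqslant C\sum_k(2+2^k)e^{-\rho(2^k)}<+\infty.$$
We have $U\geqslant0$, $U_0>0$ and $U_T=0$. The second solution is $(0,0)$. \cqfd

The last two constructions use a deterministic time change. Put
$$q_t:=2^k\ \text{ on }[T(1-4^{-k}),T(1-4^{-k-1})),\ k\geqslant0,\qquad v_t:=\int_0^tq_s^2ds,\qquad B_t:=\int_0^tq_sdW_s^1.$$
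Then $v_t\to\infty$ as $t\to T$, and $B$ is a Brownian motion run with the clock $v$. Only the first coordinate of $Z$ will be nonzero, and we identify $Z$ with it.

\paragraph{Proof of Theorem \ref{sharp} in case (d).}
Take
$$g(z):=\sup_{k\geqslant0}\big(2^k|z|-\tfrac124^k\big)^+.$$
This function is convex and $0\leqslant g(z)\leqslant\frac12|z|^2$. Moreover $g(z)\geqslant\frac38|z|^2$ for $|z|\geqslant1$, and
\begin{equation}\label{flat}
g(z)=q_t|z|-\tfrac12q_t^2\quad\text{when }\tfrac34q_t\leqslant|z|\leqslant\tfrac32q_t.
\end{equation}
Add $x^{1/4}$ to $\rho$. By hypothesis $\sum2^{-j}\rho(4^j)<+\infty$, so we can choose $j_0$ with $30\sum_{j\geqslant j_0}2^{-j}\rho(4^j)\leqslant1/16$ and $j_0\geqslant0$. For $v,x\geqslant0$ define
$$h(v,x):=30\sum_{j\geqslant j_0}\rho(4^j)\Big(1-\exp\big(-2^{-j}x-\tfrac124^{-j}v\big)\Big).$$
Then $h_v+\frac12h_{xx}=0$, $0\leqslant h_x\leqslant\frac1{16}$ and $h\leqslant\frac1{16}(x+v/2)$. Keeping only the term with $4^{j-1}<v\leqslant4^j$, we also get $h(v,x)\geqslant3\rho(v)$ for $v\geqslant4^{j_0}$.

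Let $X:=1+B-v$, and let $\tau<T$ be its first zero. For $\lambda\in[13/16,1)$, put
$$U_t:=\tfrac12v_t+\lambda X_t-h(v_t,X_t)\geqslant0,\qquad Z_t:=(\lambda-h_x(v_t,X_t))q_t\in[\tfrac34q_t,q_t]$$
for $t\leqslant\tau$. After $\tau$, keep $U$ constant and set $Z=0$. Before $\tau$, It\^o's formula gives $dU=ZdW^1-(qZ-\frac12q^2)dt$. By (\ref{flat}), we have a solution. Its initial value depends on $\lambda$, while its terminal value does not.

Since $\rho(x)=o(x)$, we have $\rho(U)\leqslant\rho(v)+(1-\lambda)X+C$. Consequently, up to time $\tau$,
$$U+\rho(U)\leqslant C+B-\tfrac12v-2\rho(v).$$
By independence of increments, $\E[\sup_{n\leqslant v_t\leqslant n+1}e^{B_t-v_t/2}]$ is finite and does not depend on $n$. Therefore $\E[e^{U^*+\rho(U^*)}]\leqslant C\sum_ne^{-2\rho(n)}<+\infty$. \cqfd

\begin{rem}\rm
Take $\rho=0$ in case (d). Then $g=g(z)$ is convex with $0\leqslant g\leqslant\frac\gamma2|z|^2$, and there are infinitely many solutions with $\E[e^{\gamma Y^*}]<+\infty$. For all of them $Y$ and $e^{-\gamma Y}$ are in the class (D). So strong convexity cannot be dropped from Theorem~4.1 of \cite{DHR15}, and $p=\gamma$ cannot be allowed in (\ref{old}).
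\end{rem}

Finally we turn to convexity itself. The uniqueness results of \cite{BR,FHT20,WZF} for non-convex generators require additional structure on $g$ or on $\xi$. Some such restriction is necessary.

\begin{prop}
There are a smooth function $g=g(z)$, with bounded second derivatives and satisfying (A.3), and a terminal condition for which (\ref{bsde}) has infinitely many solutions with $\E[e^{pY^*}]<+\infty$ for all $p>0$.
\end{prop}

\paragraph{Proof.}
Let $\theta$ be smooth, positive and $1$-periodic, with $\theta(u)=2^{-u}$ for $|u|\leqslant1/3$. Put $g(z):=|z|^2\theta(\log_2|z|)$ for $|z|\geqslant1/2$, and extend $g$ smoothly with $g(0)=0$. It has the stated properties, and $g(z)=q_t|z|$ when $\frac45q_t\leqslant|z|\leqslant\frac65q_t$.

We use the space-time harmonic function of Robbins and Siegmund \cite{RS}, in the form
$$h(v,x):=2-(1+v)^{-1/2}\exp\Big(\frac{x^2}{2(1+v)}\Big).$$
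It satisfies $h_v+\frac12h_{xx}=0$ and $h(0,0)=1$. On $\{h\geqslant0\}$ we have $x^2\leqslant(1+v)\log(4+4v)$ and $|h_x|\leqslant3$.

Let $X:=B-v$, and let $\tau<T$ be the first zero of $h(v_t,X_t)$. For $\lambda\in[0,1/15]$, let $U:=X+\lambda h(v,X)$, stopped at $\tau$. Before $\tau$ we have $dU=ZdW^1-qZ\,dt$ with $Z=(1+\lambda h_x)q\in[\frac45q,\frac65q]$. So $-U$ is the first component of a solution, with $U_0=\lambda$ and $U_T=X_\tau$.

For large $n$, the event $\{v_\tau>n\}$ forces $B\geqslant n/2$ when the clock equals $n$, so it has probability at most $e^{-n/8}$. Hence $U^*\leqslant1+\sqrt{(1+v_\tau)\log(4+4v_\tau)}$ has all exponential moments. \cqfd

\end{document}
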